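\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Second Choice for Prophet Secretary Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet secretary matching: unit-demand buyers draw their values independently from known, possibly different distributions, arrive in random order, and must be served on arrival. To our knowledge, the best previous competitive ratio is $0.641$, well below the $0.662$ known for identical buyers. We prove a ratio of $0.66$ with a polynomial-time algorithm in which each buyer tries at most two items. The obstacle has been buyers who receive a given item with constant probability. We show that the extra gain from conditioning on such a buyer's own arrival, an idea from the recent single-choice analysis of Feng, Jin, Wu, and Xiang, pays for all these buyers in one inequality. The optimal ratio remains open.
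\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A seller owns a set of items and meets $n$ buyers in uniformly random order. Each buyer wants at most one item, and her values for the items are drawn from a known distribution, independently of the other buyers. The seller learns these values when the buyer arrives. He must then give her one unsold item or send her away, and the decision is final. How close can he come to a prophet, who sees all values and picks a maximum-weight matching?

This is the \emph{prophet secretary matching} problem. With a worst-case order the best ratio is $1/2$~\cite{FGL15}. For random order, Ehsani, Hajiaghayi, Kesselheim, and Singla~\cite{EHKS18} proved $1-1/e\approx0.632$, and Chen, Huang, Li, and Tang~\cite{CHLT25} improved this to $0.641$. More is known when there are many identically distributed buyers. In that case, called edge-weighted online stochastic matching, the ratio has risen to $0.645$~\cite{Yan24}, $0.650$~\cite{QFZW23}, and $0.662$~\cite{Yan26}.

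The stronger bounds rely on every buyer being \emph{small}: the prophet gives her any fixed item with vanishing probability. Independence then forces most of the prophet's allocation to go to buyers who can afford a second attempt. This property fails when buyers differ. Indeed, the main algorithm of~\cite{CHLT25} achieves $0.645$ for small buyers, but its guarantee falls back to $1-1/e$ when every item has a large buyer. Their ratio $0.641$ comes from mixing it with a second algorithm.

Must large buyers cost this much? Or can we come close to the guarantee for identical buyers on every input?

\subsection{Our Results}

We show that almost all of this gap can be removed.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm for prophet secretary matching such that, for every $n$ and all independent buyers,
\[
 \E[\ALG]\ge 0.66\cdot\E[\OPT].
\]
\end{theorem}

The algorithm gives each buyer a random list of at most two items, drawn without looking at the current matching. She receives the first unsold item on her list. The guarantee holds edge by edge against a linear relaxation (Theorem~\ref{thm:round}). The proof needs no computer search, and all constants come from closed formulas. Table~\ref{tab:ratios} compares the known bounds.

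We do not determine the optimal ratio, which lies between $0.66$ and the upper bound $0.703$ of Huang, Shu, and Yan~\cite{HSY22}. Our constant is, however, close to the limit of the information we use. Besides the capacity constraints, we need only one inequality per item, namely~\eqref{eq:deficit}. For identical buyers it is implied by the Jaillet--Lu constraint~\cite{JL14}, and Yan~\cite{Yan26} showed that no algorithm achieves $0.663$ against the Jaillet--Lu relaxation. Thus an argument that uses only these constraints cannot gain more than another $0.003$.

\begin{table}[htp]
\centering
\caption{Competitive ratios for edge-weighted matching without free disposal.}
\label{tab:ratios}
\small
\begin{tabular}{@{}lcl@{}}
\toprule
Buyers & Ratio & Reference\\
\midrule
Identical, $n\to\infty$ & $0.645$,\ $0.650$,\ $0.662$ & \cite{Yan24,QFZW23,Yan26}\\
Independent and small & $0.645$ & \cite{CHLT25}\\
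\midrule
Independent & $1-1/e$ & \cite{EHKS18}\\
Independent & $0.641$ & \cite{CHLT25}\\
\textbf{Independent} & $\mathbf{0.66}$ & \textbf{This work}\\
\midrule
Upper bound, even for identical buyers & $0.703$ & \cite{HSY22}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Techniques}

Our starting point is the analysis of Feng, Jin, Wu, and Xiang~\cite{FJWX26} for a single item. A buyer who arrives at time $t$ cannot have taken the item earlier. She therefore finds it unsold with probability $S(t)/(1-P_i(t))$, where $S(t)$ is the unconditional probability and $P_i(t)$ is her own chance of claiming it before $t$. The classical $1-1/e$ analysis discards the denominator. They keep it, extract an \emph{extra gain} that is quadratic in the probabilities, and use it to certify one curve for all inputs. We carry this idea over to matching.

\paragraph{Marks and second choices.}
Each buyer may \emph{mark} one item by placing it first on her list. We choose the marking probabilities so that every item stays unmarked with the same probability $w(t)$. Two items are then both unsold with probability at most $w(t)^2$. If each is unsold with probability at least $S(t)$, a second choice is worth at least $S(t)-w(t)^2$. Buyers who can use a second choice may start later, which leaves the items available for those who cannot.

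\paragraph{Paying for large buyers.}
Suppose the prophet gives item $j$ to buyer $i$ with probability $x_{ij}$. Large buyers increase the part of the allocation that has no second choice. We show that this part is at most
\[
 6-4\sqrt2+\text{(a quadratic term, at most $\textstyle\sum_i x_{ij}^2$)}.
\]
The conditioning factor gives an extra gain of the same quadratic form, and we show that it covers the second term edge by edge. The gain comes late in the horizon, so using it never makes an item sell earlier. One schedule therefore works for all items, with no separate treatment of a largest buyer.

\paragraph{Ideas taken from earlier work.}
The marking probabilities follow the exponential attenuation of Lee and Singla~\cite{LS18} and the activation rates of~\cite{CHLT25}. Drawing two choices from opposite points of a circle goes back to~\cite{MGS12,JL14}. The schedule in three stages is due to Yan~\cite{Yan24}. Calibrating second choices against a bound on the probability that two items are both unsold follows the work on identical buyers, especially~\cite{Yan26}. Calibration by simulation on a time grid follows~\cite{MM24}. The new steps are the two-item extra gain in Lemma~\ref{lem:second}, the quadratic inequality in Lemma~\ref{lem:quadratic}, and their combination.

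\subsection{Related Work}

\paragraph{A single item.}
Esfandiari, Hajiaghayi, Liaghat, and Monemizadeh~\cite{EHLM17} introduced prophet secretary and proved the ratio $1-1/e$. Later improvements include~\cite{ACK18,CSZ19}, the ratio $0.688$ of~\cite{CHLT25}, and the ratio $0.6902$ of~\cite{FJWX26}, which needs only the expected maximum.

\paragraph{Online stochastic matching.}
The model with identical buyers was introduced in~\cite{FMMM09}. Manshadi, Oveis Gharan, and Saberi~\cite{MGS12}, Jaillet and Lu~\cite{JL14}, and Huang and Shu~\cite{HS21} strengthened the basic relaxation by using the randomness of the arrivals. See~\cite{DFM26,TY26} for other recent work on online stochastic matching.

\paragraph{Neighboring models.}
For XOS buyers, the ratio $1-1/e$ of~\cite{EHKS18} is optimal~\cite{EH26}, so Theorem~\ref{thm:main} cannot extend to that class. Random arrival of all vertices of a graph is studied in~\cite{FTWWZ21,MM24}. In bipartite query--commit matching the algorithm chooses the order, and Peng and Tang~\cite{PT26} obtain $0.698$.

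\section{Preliminaries}

There are $n$ buyers and a finite set of items. Buyer $i$ has type $k$ with probability $p_{ik}>0$, independently of the other buyers, and then has value $v_{ikj}\ge0$ for item $j$. We assume finitely many types and measure running time with exact real arithmetic. General distributions with $\E[\OPT]<\infty$ are handled by rounding values down to a finite grid. The loss can be made smaller than the slack in Theorem~\ref{thm:round}.

As usual, we give the buyers independent uniform arrival times in $[0,1]$. The algorithm can generate these by sorting $n$ uniform samples.

\paragraph{The relaxation.}
An \emph{edge} is a triple $e=(i,k,j)$. We write $p_e=p_{ik}$, and $e\ni j$ when $j$ is the item of $e$. We maximize $\sum_ev_e\cdot x_e$ over $x\ge0$ subject to
\begin{align}
 \sum_jx_{ikj}&\le p_{ik} &&\text{for every }i,k,\label{eq:supply}\\
 \sum_i\sum_{k\in K_i}x_{ikj}&\le1-\prod_i\Bigl(1-\sum_{k\in K_i}p_{ik}\Bigr)
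 &&\text{for every $j$ and all type sets }K_1,\ldots,K_n.\label{eq:border}
\end{align}
These are Border's constraints~\cite{Bor91}, imposed at each item; see~\cite{GKS19,CHLT25} for their use in matching. The right side of~\eqref{eq:border} is the probability that some listed type is realized. Hence the prophet's matching probabilities are feasible, and the optimum is at least $\E[\OPT]$. That right side is submodular, so the program can be solved in polynomial time~\cite{GLS81}.

Fix a feasible $x$ and discard the edges with $x_e=0$. If $\sum_{e\ni j}x_e<1$, we simulate a dummy buyer with one type and value zero, and assign her the missing mass at $j$. This preserves~\eqref{eq:supply} and~\eqref{eq:border}. We write
\[
 \rho_e=\frac{x_e}{p_e},\qquad x_{ij}=\sum_kx_{ikj},\qquad\text{so that}\quad\sum_ix_{ij}=1 .
\]
We also write $(y)^+=\max\{y,0\}$.

\paragraph{List algorithms.}
A buyer $i$ of type $k$ who arrives at time $t$ draws an ordered list of at most two distinct items. Its distribution $q$ depends only on $(i,k,t)$. She receives the first free item on the list, if there is one.

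Let $S_j(t)$ be the probability that $j$ is free at time $t$. In the run with buyer $i$ deleted, let $S_j^i(t)$ be the same probability, and let $W_{jl}^i(t)$ be the probability that $j$ and $l$ are both free. A buyer arriving at $t$ sees the run without her. Thus edge $e=(i,k,j)$ is matched with probability $\int_0^1r_e(t)\,dt$, where
\begin{equation}\label{eq:rate}
 r_e(t)=p_e\cdot\Bigl(q(j\text{ is first})\cdot S_j^i(t)+\sum_{l\ne j}q(l,j)\cdot\bigl(S_j^i(t)-W^i_{jl}(t)\bigr)\Bigr).
\end{equation}
We call $r_e$ the \emph{rate} of $e$. Note that $1-S_j(t)=\sum_{e\ni j}\int_0^tr_e$.

\section{Characterizing the Matching Probability}

\subsection{Marks and the Conditioning Factor}

Fix \emph{marking rates} $b_e(t)\in[0,x_e]$ whose total $b(t)=\sum_{e\ni j}b_e(t)$ is the same for every item. Define
\[
 w(t)=\exp\Bigl(-\int_0^tb\Bigr),\qquad
 a_{ij}(t)=\exp\Bigl(\sum_k\int_0^tb_{ikj}\Bigr),\qquad
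 f_e(t)=\frac{b_e(t)}{p_e\cdot a_{ij}(t)}\le\frac{\rho_e}{a_{ij}(t)} .
\]
A list distribution for type $(i,k)$ \emph{respects the marks} at time $t$ if each item $j$ is first with probability at least $f_{ikj}(t)$. We then designate a part of that event, of probability exactly $f_{ikj}(t)$, and say that $i$ \emph{marks} $j$ on it. A marked item is never free afterwards. Each buyer marks at most one item, and
\begin{equation}\label{eq:markprob}
 \PP(i\text{ marks $j$ by time }t)=\int_0^t\frac{\sum_kb_{ikj}(s)}{a_{ij}(s)}\,ds=1-\frac1{a_{ij}(t)} .
\end{equation}
So $a_{ij}$ is the conditioning factor $1/(1-P_i)$ from the introduction, and $\prod_ia_{ij}=1/w$.

\begin{lemma}\label{lem:marks}
Suppose all lists before time $t$ respect the marks. Then, at time $t$, for every buyer $i$ and distinct items $j,l$,
\[
 a_{ij}\cdot S_j\le S_j^i\le a_{ij}\cdot w,\qquad W_{jl}^i\le a_{ij}\cdot a_{il}\cdot w^2 .
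\]
\end{lemma}
\begin{proof}
Fix all types, times, and lists. Let $R$ and $R'$ be the free sets in the runs with and without $i$. We claim that $R\subseteq R'$ throughout. The arrival of $i$ only shrinks $R$. If another buyer takes an item from $R'$ that also lies in $R$, it is her first listed item in $R$ as well, so it leaves both sets. This proves the claim.

Thus $j$ is free only if it is free without $i$ and $i$ has not marked it. These two events are independent, and~\eqref{eq:markprob} gives $S_j\le S_j^i/a_{ij}$.

For the upper bounds, let $P_{hj}=1-1/a_{hj}$. A free item is unmarked, so $S_j^i\le\prod_{h\ne i}(1-P_{hj})=a_{ij}\cdot w$. Since no buyer marks two items,
\[
 W_{jl}^i\le\prod_{h\ne i}(1-P_{hj}-P_{hl})\le\prod_{h\ne i}(1-P_{hj})\cdot(1-P_{hl})=a_{ij}\cdot a_{il}\cdot w^2.\qedhere
\]
\end{proof}

As a warm-up, suppose each list consists of the marked item alone, and is empty if there is no mark. Then an item is free exactly when it is unmarked, and we obtain
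\begin{equation}\label{eq:marksonly}
 S_j=w,\qquad S_j^i=a_{ij}\cdot w,\qquad r_e=b_e\cdot w .
\end{equation}
The choice $b_e=x_e$ gives $w(t)=e^{-t}$ and recovers the ratio $1-1/e$.

\subsection{A Second Choice and the Extra Gain}

We next bound the rates that lists of length two can deliver. The last term in~\eqref{eq:major} is the extra gain.

\begin{lemma}\label{lem:second}
Suppose all lists before time $t$ respect the marks. Suppose also that $S_j(t)\ge s$ for every item $j$, and that $d=s-w(t)^2\ge0$. Every type $(i,k)$ has a list distribution that respects the marks at time $t$, lists each item $j$ with probability at most $2\rho_e$, and satisfies, for each $e=(i,k,j)$,
\begin{align}
 r_e&\ge x_e\cdot(s+d)&&\text{if }\rho_e\le\tfrac12,\label{eq:minor}\\
 r_e&\ge x_e\cdot s+(p_e-x_e)\cdot d+(a_{ij}-1)\cdot\bigl((2x_e-p_e)\cdot s+2(p_e-x_e)\cdot d\bigr)&&\text{if }\rho_e>\tfrac12.\label{eq:major}
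\end{align}
\end{lemma}
\begin{proof}
We write $a_j=a_{ij}(t)$ and $\rho_j=\rho_{ikj}$. By~\eqref{eq:supply}, we can place disjoint arcs of lengths $\rho_j$ on a circle of length one. We label the remainder by $\bot$ and read the labels of a uniform point and its antipode. Item $j$ is read twice with probability $(2\rho_j-1)^+$, and exactly once with probability $2\min\{\rho_j,1-\rho_j\}$. The list will contain exactly the items read.

If $j$ is read twice, the list is $(j)$, and the buyer receives $j$ with probability $S_j^i\ge a_j\cdot s$.

Now suppose the labels $j$ and $l$ differ, with $j\ne\bot$. If one of them has an arc longer than $1/2$, we call that one $j$. We claim that we can order the list so that the buyer receives $j$ and $l$ with probabilities at least
\begin{equation}\label{eq:shares}
 \frac{s+d}2+(a_j-1)\cdot d\qquad\text{and}\qquad\frac{s+d}2,
\end{equation}
respectively, while $j$ and $l$ are first with probabilities at least $1/(2a_j)$ and $1/(2a_l)$. If $l=\bot$, nothing is required for $l$, and the list $(j)$ suffices because $s\ge d$.

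Otherwise, we use the order $(j,l)$ with probability $\lambda\in[1/(2a_j),\,1-1/(2a_l)]$, and the order $(l,j)$ with the remaining probability. With $W=W^i_{jl}$, the two receiving probabilities are
\[
 g_j(\lambda)=S_j^i-(1-\lambda)\cdot W,\qquad g_l(\lambda)=S_l^i-\lambda\cdot W .
\]
At the right endpoint, Lemma~\ref{lem:marks} gives $g_j\ge a_j\cdot(s-w^2/2)=a_j\cdot(s+d)/2$. This is at least the first quantity in~\eqref{eq:shares}. Symmetrically, $g_l\ge(s+d)/2$ at the left endpoint. Moreover, since $S_l^i-W\ge0$ and $a_l\ge1$, every $\lambda$ satisfies
\[
 g_j+g_l\ge S_j^i+\frac{S_l^i-W}{a_l}\ge a_j\cdot s+s-a_j\cdot w^2=s+d+(a_j-1)\cdot d .
\]
The right side is the sum of the two quantities in~\eqref{eq:shares}. Take the smallest $\lambda$ in the interval at which $g_j$ meets its requirement. Either $\lambda$ is the left endpoint or the requirement holds with equality. In both cases $g_l$ meets its requirement too, proving the claim.

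Overall, an item $j$ is first with probability at least
\[
 (2\rho_j-1)^++\frac{\min\{\rho_j,1-\rho_j\}}{a_j}\ge\frac{\rho_j}{a_j}\ge f_{ikj}(t).
\]
Averaging the receiving probabilities over the labels gives~\eqref{eq:minor} and~\eqref{eq:major}.
\end{proof}

An edge that is matched too often harms the other edges at its item. We therefore also need to lower rates without disturbing the marks.

\begin{lemma}\label{lem:trim}
Suppose all lists before time $t$ respect the marks. Consider a list distribution for one type that respects the marks at time $t$ and has rates $r_e\ge\ell_e$. There is another such distribution, which lists no item more often, with
\[
 \ell_e\le r_e\le\max\{\ell_e,\ b_e(t)\cdot w(t)\}.
\]
\end{lemma}
\begin{proof}
Independently delete each item $j$ from the list with probability $\xi_j$, unless $j$ is the marked item. The rates are continuous in $\xi$, and raising $\xi_j$ does not lower the rate of any other item. Among all $\xi$ for which every $r_e\ge\ell_e$, choose one that maximizes $\sum_j\xi_j$. For each edge $e=(i,k,j)$, either $r_e=\ell_e$ or $\xi_j=1$. In the latter case, Lemma~\ref{lem:marks} gives $r_e=p_e\cdot f_e\cdot S_j^i\le b_e\cdot w$.
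\end{proof}

\section{From Extra Gain to a Per-Edge Guarantee}

An edge with $\rho_e>1/2$ receives only $(p_e-x_e)\cdot d$ from its second choice, instead of $x_e\cdot d$. It falls short by $2x_e-p_e$ units of $d$. Over the whole horizon, the extra gain will return $x_{ij}\cdot x_e$ of these units. We first bound the remaining deficit and then design a schedule that covers it.

\subsection{Bounding the Deficit}

We use Edmonds' description of polymatroid vertices~\cite{Edm70}. Let $g$ be a monotone submodular function with $g(\emptyset)=0$. Every vertex of $\{y\ge0:\sum_{i\in B}y_i\le g(B)\text{ for all }B\}$ is obtained by ordering a subset, giving each of its elements its marginal value in that order, and giving zero to the other elements.

\begin{lemma}\label{lem:quadratic}
Let $p_1,\ldots,p_r\in(0,1]$ and $y_1,\ldots,y_r\ge0$ satisfy $\sum_{i\in B}y_i\le1-\prod_{i\in B}(1-p_i)$ for every $B$. Then
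\[
 \sum_i\bigl(2y_i-p_i-y_i^2\bigr)\le6-4\sqrt2<0.35 .
\]
\end{lemma}
\begin{proof}
Write $Y=\sum_iy_i$. We first prove
\begin{equation}\label{eq:convex}
 \sum_i\Bigl(\frac2{p_i}-1\Bigr)\cdot y_i^2\le2Y-Y^2 .
\end{equation}
The left side minus the right side is convex in $y$, so it suffices to check the vertices. After relabeling, a vertex has $y_i=\pi_{i-1}\cdot p_i=\pi_{i-1}-\pi_i$ for $i\le r'$ and $y_i=0$ for $i>r'$, where $\pi_i=\prod_{h\le i}(1-p_h)$. For $i\le r'$,
\[
 \Bigl(\frac2{p_i}-1\Bigr)\cdot y_i^2=y_i\cdot(2\pi_{i-1}-y_i)=\pi_{i-1}^2-\pi_i^2 .
\]
These terms sum to $1-(1-Y)^2$, so~\eqref{eq:convex} holds with equality at every vertex.

Finally, $p_i+2y_i^2/p_i\ge2\sqrt2\cdot y_i$. Together with~\eqref{eq:convex}, this gives
\[
 \sum_i\bigl(2y_i-p_i-y_i^2\bigr)\le(2-2\sqrt2)\cdot Y+2Y-Y^2\le(2-\sqrt2)^2=6-4\sqrt2.\qedhere
\]
\end{proof}

We now split each edge into three shares. The share $\eta_e$ will start early, the share $\alpha_e$ will use a second choice, and the share $\beta_e$ will use the extra gain.

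\begin{lemma}\label{lem:split}
There are $\eta_e,\alpha_e,\beta_e\ge0$ with $\eta_e+\alpha_e+\beta_e=1$ such that:
\begin{enumerate}
 \item $\sum_{e\ni j}\eta_e\cdot x_e=0.35$ for every item $j$;
 \item if $\rho_e\le1/2$, then $\beta_e=0$;
 \item if $\rho_e>1/2$, then $\alpha_e\cdot x_e\le p_e-x_e$ and $\beta_e\le x_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $j$ and define the \emph{deficit} $\sigma_e=(2x_e-p_e-x_{ij}\cdot x_e)^+\le x_e$. Let $K_i$ be the set of types of buyer $i$ with positive deficit at $j$. For nonempty $K_i$, put $p_i=\sum_{k\in K_i}p_{ik}$ and $y_i=\sum_{k\in K_i}x_{ikj}\le x_{ij}$. By~\eqref{eq:border}, these numbers satisfy the hypothesis of Lemma~\ref{lem:quadratic}. Hence
\begin{equation}\label{eq:deficit}
 \sum_{e\ni j}\sigma_e=\sum_i(2y_i-p_i-x_{ij}\cdot y_i)\le\sum_i(2y_i-p_i-y_i^2)<0.35 .
\end{equation}
Since $\sum_{e\ni j}x_e=1$, we can choose $\eta_e\in[\sigma_e/x_e,1]$ satisfying the first property. If $\rho_e\le1/2$, we put $\alpha_e=1-\eta_e$. Otherwise,
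\[
 (1-\eta_e)\cdot x_e\le x_e-\sigma_e\le(p_e-x_e)+x_{ij}\cdot x_e,
\]
so we can divide $1-\eta_e$ between $\alpha_e$ and $\beta_e$ as required.
\end{proof}

\subsection{A Schedule with Three Stages}

The following curves do not depend on the input. Set $t_0=2/15$ and $t_1=1/3$, and define
\[
 w(t)=\begin{cases}
 e^{-0.35\,t},&0\le t\le t_0,\\
 w(t_0)\cdot e^{-(t-t_0)},&t_0\le t\le t_1,\\[2pt]
 w_1\cdot\dfrac{0.07+e^{-1.07\,(t-t_1)}}{1.07},&t_1\le t\le1,
 \end{cases}
 \qquad\text{where } w_1=w(t_1).
\]
The target survival curve $S$ equals $w$ on $[0,t_1]$. On $[t_1,1]$, it solves
\begin{equation}\label{eq:ode}
 -S'=S+0.65\cdot D,\qquad D=S-w^2 .
\end{equation}
On this last interval we also define
\[
 \Delta=\frac{w_1-w}5,\qquad \tau(t)=t-t_0,\qquad G=\theta\cdot\tau\cdot D,\qquad
 \theta=\frac{\int_{t_1}^1D}{\int_{t_1}^1\tau\cdot D}.
\]
The curve $D$ is the value of a second choice, and $G$ describes the extra gain. We collect their properties here and prove them in Appendix~\ref{app:curves}.

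\begin{lemma}\label{lem:curves}
For $t\in[t_1,1]$, the following hold.
\begin{enumerate}
 \item[(a)] $w-S\le\Delta\le\min\{D,\ G,\ w/5\}$, and $D\ge0.16$.
 \item[(b)] $\theta\le1.9$ and $S\ge1.9\cdot D$.
 \item[(c)] $\int_{t_1}^tG\le\int_{t_1}^tD$, with equality at $t=1$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:total}
 \int_{t_0}^1S+\min\Bigl\{\int_0^{t_0}S,\ \int_{t_1}^1D\Bigr\}>0.66035 .
\end{equation}
\end{lemma}

We choose the marking rates $b_e$ and the \emph{target rates} $z_e$ as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Time & Marking rate $b_e$ & Target rate $z_e$\\
\midrule
$[0,t_0)$ & $x_e\cdot\eta_e$ & $x_e\cdot\eta_e\cdot S$\\
$[t_0,t_1)$ & $x_e$ & $x_e\cdot S$\\
$[t_1,1]$ & $x_e\cdot(1-\eta_e\cdot\Delta/w)$ & $x_e\cdot(S+\alpha_e\cdot D+\beta_e\cdot G)$\\
\bottomrule
\end{tabular}
\end{center}
The total marking rate at each item is $0.35$, then $1$, and then $1-0.35\cdot\Delta/w$. In each stage this equals $-w'/w$, so the two definitions of $w$ agree. In the last stage we mark slightly less than we could, which keeps the marks from exceeding the targets.

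Since $\Delta/w\le1/5$, we have $\int_{t_1}^1\Delta/w\le2/15=t_0$. The early marks thus make up for this reduction, and $\int_0^tb_e\ge x_e\cdot\tau(t)$ for $t\ge t_1$. Consequently,
\begin{equation}\label{eq:gain}
 a_{ij}(t)-1\ge x_{ij}\cdot\tau(t)\qquad\text{for }t\ge t_1 .
\end{equation}

The next lemma shows that the targets are attainable as long as the items keep up with the curve $S$.

\begin{lemma}\label{lem:attain}
Let $t\ge t_1$ and $0\le\delta\le0.1$. Suppose all lists before time $t$ respect the marks, and $S_j(t)\ge S(t)-\delta$ for every item $j$. Every type has a list distribution that respects the marks at time $t$, lists each item $j$ with probability at most $2\rho_e$, and satisfies
\[
 z_e(t)-4\delta\cdot x_e\le r_e\le z_e(t).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:second} with $s=S-\delta$ and $d=D-\delta\ge0$. If $\rho_e\le1/2$, then $\beta_e=0$, and~\eqref{eq:minor} gives $r_e\ge z_e-2\delta\cdot x_e$.

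Suppose that $\rho_e>1/2$. By~\eqref{eq:gain}, we may replace $a_{ij}-1$ in~\eqref{eq:major} by $x_{ij}\cdot\tau$, which is at most $1$. Replacing $s,d$ by $S,D$ then changes the bound by at most $2\delta\cdot p_e\le4\delta\cdot x_e$. By Lemma~\ref{lem:curves}(b),
\[
 (2x_e-p_e)\cdot S+2(p_e-x_e)\cdot D\ge\bigl((2x_e-p_e)+(p_e-x_e)\bigr)\cdot\theta\cdot D=x_e\cdot\theta\cdot D .
\]
Using Lemma~\ref{lem:split}, we obtain
\[
 r_e\ge x_e\cdot S+(p_e-x_e)\cdot D+x_{ij}\cdot x_e\cdot G-4\delta\cdot x_e\ge z_e-4\delta\cdot x_e .
\]

Now apply Lemma~\ref{lem:trim} with $\ell_e=z_e-4\delta\cdot x_e$. It remains to check that $b_e\cdot w\le z_e$. By Lemma~\ref{lem:curves}(a),
\[
 \frac{z_e-b_e\cdot w}{x_e}=\eta_e\cdot\Delta+\alpha_e\cdot D+\beta_e\cdot G-(w-S)\ge\Delta-(w-S)\ge0.\qedhere
\]
\end{proof}

\subsection{Computing the Lists and Verifying the Guarantee}

Let $L$ bound $|S'|+|D'|+|G'|$ on $[t_1,1]$. This is an absolute constant. Put $\delta=10^{-5}$ and $\varepsilon=\delta/16$, and divide $[t_1,1]$ into equal steps of length $h\le\delta/(24+2L)$.

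\paragraph{The algorithm.}
Before time $t_1$, each list consists of the marked item alone. We construct the later lists offline, one step at a time. At the start $s$ of a step, we simulate the part of the algorithm already constructed and estimate all $S_j^i(s)$ and $W_{jl}^i(s)$. For a list distribution $q$, let $\widehat r_e$ be the value of~\eqref{eq:rate} with these estimates. For each type, we solve a linear program for a distribution $q$ on lists of length at most two such that, for each of its edges $e=(i,k,j)$,
\begin{equation}\label{eq:lp}
\begin{gathered}
 q(j\text{ is first})\ge f_e(s),\qquad q(j\text{ is listed})\le2\rho_e,\\
 z_e(s)-(4\delta+4\varepsilon)\cdot x_e\le\widehat r_e\le z_e(s)+4\varepsilon\cdot x_e .
\end{gathered}
\end{equation}
Items outside these edges are never listed. We use $q$ throughout the step. If the program is infeasible, we use the marked item alone. Since $f_e$ is nonincreasing on $[t_1,1]$, all lists respect the marks.

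The number of steps is a constant. By Hoeffding's inequality and a union bound, polynomially many simulations make all estimates accurate to within $\varepsilon$ with probability at least $1-\delta$. The simulations are independent of the actual arrivals.

\begin{theorem}\label{thm:round}
For every $x\ge0$ satisfying~\eqref{eq:supply} and~\eqref{eq:border}, the algorithm matches each edge $e$ with probability at least $0.6602\cdot x_e$.
\end{theorem}
\begin{proof}
Fix an outcome of the simulations in which all estimates are accurate. Before $t_1$, we have $r_e=z_e$ and $S_j=S$ by~\eqref{eq:marksonly}. We prove by induction over the steps that, for $t\ge t_1$,
\begin{equation}\label{eq:invariant}
 z_e(t)-5\delta\cdot x_e\le r_e(t)\le z_e(t)+\delta\cdot x_e .
\end{equation}

Suppose this holds before the start $s$ of a step. At each item, $\sum_{e\ni j}x_e=1$ and $\sum_{e\ni j}(\alpha_e+\beta_e)\cdot x_e=0.65$. Lemma~\ref{lem:curves}(c) and~\eqref{eq:ode} therefore give
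\[
 S(t_1)-S_j(s)=\sum_{e\ni j}\int_{t_1}^sr_e\le\int_{t_1}^s(S+0.65\cdot D)+\delta=S(t_1)-S(s)+\delta .
\]
Thus Lemma~\ref{lem:attain} applies at time $s$. Any distribution that lists $j$ with probability at most $2\rho_e$ has $|\widehat r_e-r_e(s)|\le4\varepsilon\cdot x_e$. So the distribution from that lemma is feasible for~\eqref{eq:lp}, and the distribution we compute satisfies
\[
 z_e(s)-(4\delta+8\varepsilon)\cdot x_e\le r_e(s)\le z_e(s)+8\varepsilon\cdot x_e .
\]

During the step, the expected number of arriving buyers who list a given item is at most $2h$. Hence $S_j^i$ changes by at most $2h$, and $W_{jl}^i$ by at most $4h$. By~\eqref{eq:rate}, $r_e$ changes by at most $12h\cdot x_e$, while $z_e$ changes by at most $Lh\cdot x_e$. Since $8\varepsilon+(12+L)\cdot h\le\delta$, this proves~\eqref{eq:invariant} on the step.

Finally, we integrate and use $\int_{t_1}^1G=\int_{t_1}^1D$ and~\eqref{eq:total}:
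\[
 \frac1{x_e}\int_0^1r_e\ge\eta_e\cdot\int_0^{t_0}S+\int_{t_0}^1S+(1-\eta_e)\cdot\int_{t_1}^1D-5\delta>0.6603 .
\]
Multiplying by the probability $1-\delta$ of accurate estimates proves the theorem.
\end{proof}

Applying Theorem~\ref{thm:round} to an optimal solution of the relaxation gives
\[
 \E[\ALG]\ge0.6602\cdot\sum_ev_e\cdot x_e\ge0.6602\cdot\E[\OPT].
\]
This proves Theorem~\ref{thm:main}.

\section*{Declaration for the Use of AI}
This paper was written by an AI system. The numerical values in Appendix~\ref{app:curves} were computed from the displayed formulas without a numerical program. The proofs have not been refereed.

\begin{thebibliography}{FTWWZ21}
\small
\bibitem[ACK18]{ACK18} Y. Azar, A. Chiplunkar, and H. Kaplan. Prophet secretary: Surpassing the $1-1/e$ barrier. In \emph{EC}, 2018.
\bibitem[Bor91]{Bor91} K. C. Border. Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 59, 1991.
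\bibitem[CHLT25]{CHLT25} Z. Chen, Z. Huang, D. Li, and Z. G. Tang. Prophet secretary and matching: The significance of the largest item. In \emph{SODA}, 2025. arXiv:2411.01191.
\bibitem[CSZ19]{CSZ19} J. Correa, R. Saona, and B. Ziliotto. Prophet secretary through blind strategies. In \emph{SODA}, 2019.
\bibitem[DFM26]{DFM26} P. D\"utting, M. Feldman, and M. Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.
\bibitem[Edm70]{Edm70} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
\bibitem[EH26]{EH26} H. Esfandiari and M. Hajiaghayi. Prophet secretary for matroids and XOS valuations: A separation at $1-1/e$ and a $0.6767$ guarantee for i.i.d. weights. arXiv:2611.06891, 2026.
\bibitem[EHKS18]{EHKS18} S. Ehsani, M. Hajiaghayi, T. Kesselheim, and S. Singla. Prophet secretary for combinatorial auctions and matroids. In \emph{SODA}, 2018.
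\bibitem[EHLM17]{EHLM17} H. Esfandiari, M. Hajiaghayi, V. Liaghat, and M. Monemizadeh. Prophet secretary. \emph{SIAM Journal on Discrete Mathematics}, 31(3), 2017.
\bibitem[FGL15]{FGL15} M. Feldman, N. Gravin, and B. Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.
\bibitem[FJWX26]{FJWX26} Y. Feng, Y. Jin, X. Wu, and X. Xiang. Mean-only prophet inequalities. arXiv preprint, October 2026.
\bibitem[FMMM09]{FMMM09} J. Feldman, A. Mehta, V. Mirrokni, and S. Muthukrishnan. Online stochastic matching: Beating $1-1/e$. In \emph{FOCS}, 2009.
\bibitem[FTWWZ21]{FTWWZ21} H. Fu, Z. G. Tang, H. Wu, J. Wu, and Q. Zhang. Random order vertex arrival contention resolution schemes for matching, with applications. In \emph{ICALP}, 2021.
\bibitem[GKS19]{GKS19} B. Gamlath, S. Kale, and O. Svensson. Beating greedy for stochastic bipartite matching. In \emph{SODA}, 2019.
\bibitem[GLS81]{GLS81} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1, 1981.
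\bibitem[HS21]{HS21} Z. Huang and X. Shu. Online stochastic matching, Poisson arrivals, and the natural linear program. In \emph{STOC}, 2021.
\bibitem[HSY22]{HSY22} Z. Huang, X. Shu, and S. Yan. The power of multiple choices in online stochastic matching. In \emph{STOC}, 2022.
\bibitem[JL14]{JL14} P. Jaillet and X. Lu. Online stochastic matching: New algorithms with better bounds. \emph{Mathematics of Operations Research}, 39, 2014.
\bibitem[LS18]{LS18} E. Lee and S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. In \emph{ESA}, 2018.
\bibitem[MGS12]{MGS12} V. Manshadi, S. Oveis Gharan, and A. Saberi. Online stochastic matching: Online actions based on offline statistics. \emph{Mathematics of Operations Research}, 37, 2012.
\bibitem[MM24]{MM24} C. MacRury and W. Ma. Random-order contention resolution via continuous induction: Tightness for bipartite matching under vertex arrivals. In \emph{STOC}, 2024. arXiv:2310.10101.
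\bibitem[PT26]{PT26} B. Peng and Z. G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
\bibitem[QFZW23]{QFZW23} G. Qiu, Y. Feng, S. Zhou, and X. Wu. Improved competitive ratio for edge-weighted online stochastic matching. In \emph{WINE}, 2023.
\bibitem[TY26]{TY26} Y. Teng and Z. Yang. Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.
\bibitem[Yan24]{Yan24} S. Yan. Edge-weighted online stochastic matching: Beating $1-1/e$. In \emph{SODA}, 2024.
\bibitem[Yan26]{Yan26} S. Yan. Edge-weighted online stochastic matching under Jaillet--Lu LP. In \emph{ICALP}, 2026.
\end{thebibliography}

\appendix

\section{Supplementary Analysis: Proof of Lemma~\ref{lem:curves}}\label{app:curves}

All integrals without limits are over $[t_1,1]$. We write $u=t-t_1\in[0,2/3]$, so that $\tau=0.2+u$.

\paragraph{Closed formulas.}
Put $C=w_1^2/1.07^2$. Then
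\[
 w^2=C\cdot\bigl(0.0049+0.14\,e^{-1.07u}+e^{-2.14u}\bigr).
\]
Equation~\eqref{eq:ode} reads $-S'=1.65\,S-0.65\,w^2$, and its solution is
\[
 S=w_1e^{-1.65u}+0.65\,C\cdot\Bigl(0.0049\,\frac{1-e^{-1.65u}}{1.65}
 +0.14\,\frac{e^{-1.07u}-e^{-1.65u}}{0.58}+\frac{e^{-1.65u}-e^{-2.14u}}{0.49}\Bigr).
\]
Integrating the differential equation against $1$ and against $u$ gives
\[
 \int S=\frac{w_1-S(1)+0.65\int w^2}{1.65},\qquad
 \int u\cdot S=\frac{\int S-\frac23\,S(1)+0.65\int u\cdot w^2}{1.65}.
\]
The integrals of $w^2$ and $u\cdot w^2$ are elementary. We obtain the following values, rounded to six decimals.
\begin{center}
\begin{tabular}{@{}lr@{\qquad}lr@{\qquad}lr@{}}
\toprule
$w(t_0)=e^{-7/150}$ & $0.954405$ & $w(1)$ & $0.408964$ & $\int S$ & $0.357085$\\[2pt]
$w_1=e^{-37/150}$ & $0.781401$ & $S(1)$ & $0.339567$ & $\int u\cdot S$ & $0.102713$\\[2pt]
$e^{-107/150}$ & $0.490008$ & $\int w^2$ & $0.226702$ & $\int D$ & $0.130383$\\[2pt]
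$e^{-11/10}$ & $0.332871$ & $\int u\cdot w^2$ & $0.059645$ & $\int\tau\cdot D$ & $0.069145$\\
\bottomrule
\end{tabular}
\end{center}
In particular, $0.408<w<0.782$ on $[t_1,1]$.

\paragraph{Part (a).}
Let $H=\Delta-(w-S)=S-1.2\,w+0.2\,w_1$. Using $-w'=1.07\,w-0.07\,w_1$, we compute
\[
 H'+1.65\,H=0.65\,w^2-0.696\,w+0.246\,w_1 .
\]
This quadratic in $w$ is positive, because $0.696^2<0.485<4\cdot0.65\cdot0.246\cdot w_1$. Since $H(t_1)=0$, we obtain $H\ge0$, that is, $w-S\le\Delta$.

It follows that $D\ge1.2\,w-w^2-0.2\,w_1$. The right side is concave in $w$ and exceeds $0.16$ at $w=0.408$ and at $w=0.782$. Hence $D\ge0.16$. Also,
\[
 \Delta<\frac{0.782-0.408}5<0.075<\min\{D,\ w/5\}.
\]
Finally, $-w'\le w_1$ gives $\Delta\le0.16\,u$. Since $\tau\le1$, we have $\theta\ge1$, and so $G\ge0.16\,\tau\ge\Delta$.

\paragraph{Part (b).}
The table gives $\theta<0.1304/0.0691<1.9$. We have $(\log S)'\ge-1.65$, whereas
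\[
 (\log w^2)'=-2\cdot(1-0.35\cdot\Delta/w)\le-1.86 .
\]
Thus $w^2/S$ is decreasing, and
\[
 \frac DS=1-\frac{w^2}S\le1-\frac{w(1)^2}{S(1)}<0.51<\frac1{1.9}.
\]

\paragraph{Part (c).}
The functions $G$ and $D$ are positive and have the same integral, and $G/D=\theta\cdot\tau$ is increasing. So $G-D$ changes sign once, from negative to positive, which proves the claim.

\paragraph{The final constant.}
We have
\[
 \int_0^{t_0}S=\frac{1-w(t_0)}{0.35}>0.130268,\qquad \int D>0.13038,
\]
and
\[
 \int_{t_0}^1S=w(t_0)-w_1+\int S>0.530087 .
\]
Adding the last bound to the smaller of the first two proves~\eqref{eq:total}.\qed

\end{document}
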